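\documentclass[reprint,aps,pra,showkeys]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Two-sided variational bounds for two-dimensional quantum droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum droplets (QDs) with norm $N$ and vorticity $S$ in a two-dimensional Bose-Einstein
condensate are considered. The variational approximation bounds their energy from above only. A
complementary principle, which bounds it from below for all $N$ and $S$, is derived. It is proved
that the two principles give the same value for $S=0$ and $S=1$. As a consequence, the
energy-minimizing vortex with $S=1$ is unique for every norm. The binding energy per atom, in units
of its bulk value, is shown not to exceed the exponential integral $\mathrm{E}_2[(2S+1)\pi/N]$.
This gives guaranteed errors for the super-Gaussian approximation. For vortices, the error of that
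approximation does not vanish at large $N$. Explicit bounds based on the Fermi function remove this
defect, and enclose the energy with a relative width of order $N^{-1/2}$ for every fixed $S$.
\end{abstract}

\keywords{Quantum droplets; vortex solitons; variational approximation; complementary principle}

\maketitle

\section{Introduction}
\label{sec:intro}

In a binary Bose-Einstein condensate (BEC), attractive and repulsive mean-field forces can be tuned
to nearly cancel. Quantum fluctuations then become important, and the gas forms self-bound quantum
droplets (QDs)~\cite{Petr15,Petr16}, as observed in experiments~\cite{Cabr18,Seme18}. In two
dimensions (2D), fluctuations multiply the cubic nonlinearity by a logarithm of the density. This
model supports fundamental QDs and vortices. According to simulations, vortices with $S=1$, 2 and 3
are stable when the norm $N$ exceeds 60, 200 and 510, respectively~\cite{Li18}.

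The analytical description of these states relies on trial functions. Otajonov, Tsoy and
Abdullaev~\cite{Otaj20} developed a variational approximation (VA) with a super-Gaussian profile,
and found that it agrees well with simulations. The same profile has been applied to the breathing
mode~\cite{Stur21}, and other flat-top functions have been used as well~\cite{Exam20}. Each of these
approximations gives an upper bound on the energy. Its error is known only where a simulation is
available for comparison.

Rigorous results are mostly qualitative. The fundamental QD is unique at a given chemical
potential, and the set of energy minimizers is stable~\cite{Carl23}. For two competing powers,
monotonicity of the norm along the fundamental branch has been proved recently~\cite{Luo26,Rica26},
and the existence of energy-minimizing vortices is known for the cubic-quartic
model~\cite{Aror21}. Guaranteed lower energy bounds are available from finite-element methods for
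the repulsive Gross-Pitaevskii equation~\cite{Hauc25}. We are not aware of a dual principle for the
QD energy, which is not convex in the density, or of a proof that the vortex QD of a given norm is
unique.

In this paper, we construct such a principle. It gives lower bounds for all $N$ and $S$
(Sec.~\ref{sec:dual}). We prove that it is exact for $S=0$ and $S=1$, the two cases treated in detail
in Ref.~\cite{Otaj20}, and deduce uniqueness (Sec.~\ref{sec:exact}). We then obtain explicit
two-sided bounds, which determine the accuracy of the super-Gaussian VA and improve on it
(Sec.~\ref{sec:expl}).

Our method combines two classical tools: the addition of a total derivative to the energy, as in the
Weierstrass theory of the calculus of variations, and the use of the enclosed mass as a coordinate.
Related ideas are the dual form of sharp Gagliardo-Nirenberg inequalities obtained by mass
transport~\cite{Cord04}, and the use of the enclosed norm of a small perturbation in
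Ref.~\cite{Luo26} to show that the second variation is positive for 3D solitons without vorticity.

\section{Results}
\label{sec:res}

\subsection{The model and upper bounds on the energy}
\label{sec:model}

A symmetric 2D mixture is described by the dimensionless equation~\cite{Petr16,Li18}
\begin{equation}
  i\partial_t\Psi+\tfrac12\nabla^2\Psi-|\Psi|^2\log(|\Psi|^2)\Psi=0 .
\label{gpe}
\end{equation}
This is the model of Ref.~\cite{Otaj20} with $\gamma=0$ and $\delta=-1$. Other values of $\gamma$
and $\delta<0$ reduce to these by scaling. The norm is $N=\int|\Psi|^2d^2r$, and the energy is
$E=E_{\rm kin}+E_{\rm int}$, where
\begin{equation*}
  E_{\rm kin}=\frac12\int|\nabla\Psi|^2d^2r,\quad
  E_{\rm int}=\frac12\int|\Psi|^4\log\frac{|\Psi|^2}{\sqrt e}\,d^2r .
\end{equation*}
One has $E_{\rm int}>\mu_{\rm TF}N$, where $\mu_{\rm TF}=-1/(2\sqrt e)$ is the Thomas-Fermi value of
the chemical potential $\mu$. By a QD with integer vorticity $S\ge0$ we mean a minimizer of $E$ among
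the functions $\Psi=u(r)e^{iS\theta}$ of norm $N$. Its energy is denoted by $E_{\min}(N)$. We may take
$u\ge0$. For $S=0$, symmetric rearrangement shows that $E_{\min}$ is also the minimum over all $\Psi$.

We introduce the variables
\begin{gather}
  \epsilon=\frac{\pi}{N},\qquad a=\frac{\pi r^2}{\sqrt e\,N},\qquad \rho=\sqrt e\,u^2,
\nonumber\\
  s=\int_0^a\rho\,da',\qquad v=\frac{r u_r}{u}=\frac{a\rho_a}{\rho},\qquad z=a\rho .
\label{vars}
\end{gather}
Here $s\in(0,1)$ is the fraction of atoms inside radius $r$. Then $E=\mu_{\rm TF}N B[\rho]$, where
\begin{gather}
  B[\rho]=I-L-\epsilon K,\qquad K=\int_0^\infty(v^2+S^2)\frac{\rho}{a}\,da ,
\nonumber\\
  I=\int_0^\infty\rho^2da,\qquad L=\int_0^\infty\rho^2\log\rho\,da .
\label{B}
\end{gather}
Thus $B$ is the binding energy per atom in units of its bulk value. We denote its largest value by
$B_S$, so that $E_{\min}=\mu_{\rm TF}NB_S$.

The width of a trial function can be eliminated exactly. The scaling
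$\rho\to\lambda\rho(\lambda a)$ preserves the norm and transforms $B$ into
$\lambda(I-I\log\lambda-L-\epsilon K)$. The maximum over $\lambda$ is $\exp(-D-\epsilon T)$, where
\begin{equation}
  D=L/I-\log I,\qquad T=K/I .
\label{DT}
\end{equation}
These quantities depend only on the shape of the profile, and $D>0$ by Jensen's inequality. Hence
\begin{equation}
  F_S(\epsilon)\equiv-\log B_S=\inf_\rho\,(D+\epsilon T) .
\label{F}
\end{equation}
In particular, $F_S$ is concave in $\epsilon$, and $E_{\min}<0$ for all $N$.

A QD exists for every $N$ and $S$, by the standard argument (cf.\ Ref.~\cite{Aror21}). A minimizing
sequence is bounded in $H^1$. Radial $H^1$ functions embed compactly in $L^q$ for
$2<q<\infty$~\cite{Stra77}, so $E_{\rm int}$ converges along a subsequence. The weak limit has
$E\le E_{\min}<0$ and norm at most $N$. The dilation $u(r)\to u(r/\lambda)$ preserves $E_{\rm kin}$,
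and multiplies the norm and $E_{\rm int}<0$ by $\lambda^2$. A limit with norm less than $N$ could
therefore be dilated to a state of norm $N$ and energy below $E_{\min}$, which is impossible.

The same dilation gives $\mu N=E_{\rm int}$. Therefore $\nu\equiv\mu/\mu_{\rm TF}$ lies in $(0,1)$.
By the radial equation, $u>0$ for $r>0$, $u\propto r^S[1+O(r^2)]$ at small $r$, and
$u_r/u\to-\sqrt{-2\mu}$ at large $r$. We call a normalized profile $\rho$ \emph{regular} if it is
positive and continuously differentiable for $a>0$, $K$ is finite, and $\rho/a^S$ has a positive
limit at $a\to0$. Every QD is regular.

At the optimal scale $B=I$, so that
\begin{equation}
  \nu=B_S(1+\epsilon T),\qquad B_S\le\nu\le B_S(1-\log B_S).
\label{nu}
\end{equation}
By Eq.~(\ref{F}), the value of $T$ for the QD satisfies
\begin{equation*}
  \frac{F_S(\epsilon_2)-F_S(\epsilon)}{\epsilon_2-\epsilon}\le T\le
  \frac{F_S(\epsilon)-F_S(\epsilon_1)}{\epsilon-\epsilon_1}
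\end{equation*}
for $\epsilon_1<\epsilon<\epsilon_2$. Two-sided bounds on the energy thus give two-sided bounds on
the chemical potential.

The trial function of Ref.~\cite{Otaj20} is, up to scale, $\rho\propto a^S\exp(-a^m)$. With $M=1/m$
and $\xi=M(2S+1)$, we find
\begin{align}
  D_m&=\log\frac{2^{M(S+1)}\,\Gamma(M(S+1))}{\Gamma(\xi)}+MS\,\psi(\xi)-\frac{\xi}{2},
\nonumber\\
  T_m&=\frac{2^{\xi}\,\Gamma(MS+2)\,\Gamma(M(S+1))}{M\,\Gamma(\xi)},
\label{SG}
\end{align}
where $\psi$ is the digamma function. The stationary part of that VA is the estimate
$B_S\ge B_{\rm SG}\equiv\max_m\exp(-D_m-\epsilon T_m)$.

\subsection{The complementary principle}
\label{sec:dual}

We regard $\rho$ as a function of $s$, and denote $d/ds$ by a prime. The reason for this choice is
seen for $S=0$. Since $da=ds/\rho$,
\begin{equation*}
  K=\iint_{0<s_1<s<1}\frac{\rho'(s)^2}{\rho(s_1)}\,ds_1\,ds ,
\end{equation*}
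which is convex in $\rho(s)$. Also $L-I=\int_0^1\rho(\log\rho-1)\,ds$ is strictly convex, and the
constraint on the norm has disappeared. This suggests bounding $K$ from below by linear functionals
of $\rho(s)$. We do so for all $S$, although the centrifugal term is not convex.

Take three continuous, piecewise smooth functions $\alpha(s)$, $p(s)$ and $\beta(s)$ that satisfy
the following end conditions. At $s\to0$, the quantities $s\alpha$, $p$ and $\beta/s$ are bounded if
$S\ge1$, and tend to zero if $S=0$. Near $s=1$, $\alpha\ge0$, $\beta\ge0$, and $p\sqrt{1-s}$ is
bounded. Define
\begin{align}
  R(s,z)={}&\frac{\beta}{z^2}+\frac{S^2-p^2-\beta'}{z}-(\alpha'+\alpha^2)z
\nonumber\\
  &-(2p+1)\alpha-2p' ,
\label{R}\\
  c(s)={}&\inf_{z>0}R(s,z) .
\nonumber
\end{align}
If $c$ is finite, we call $(\alpha,p,\beta)$ a \emph{certificate}. The complementary principle is
the following statement.

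\emph{For any $S\ge0$, any $N>0$ and any certificate,}
\begin{equation}
  B_S\le Z\equiv\int_0^1e^{-\epsilon c(s)}\,ds .
\label{main}
\end{equation}
\emph{Moreover, every regular profile satisfies}
\begin{equation}
  B[\rho]+\int_0^1h\big(\rho,e^{-\epsilon c}\big)\,ds\le Z ,
\label{main2}
\end{equation}
\emph{where $h(x,y)=x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$.}

To prove this, we put $W=\rho\,(\alpha z+2p+\beta/z)$. Using $ds/da=\rho$ and $\rho_a=v\rho/a$, we
get
\begin{equation*}
  \frac{1}{\rho^2}\frac{dW}{da}=\alpha'z+\alpha(1+2v)+2p'+\frac{2pv+\beta'}{z}-\frac{\beta}{z^2}.
\end{equation*}
Completing the square in $v$ gives the identity
\begin{equation}
  (v^2+S^2)\frac{\rho}{a}=\frac{dW}{da}+\frac{\rho}{a}(v-p-\alpha z)^2+\rho^2R(s,z).
\label{ident}
\end{equation}
We drop the square and use $R\ge c$. The integrand of $B$ is then at most
\begin{equation*}
  \rho^2(1-\log\rho-\epsilon c)-\epsilon\frac{dW}{da}
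  =\rho\left[e^{-\epsilon c}-h(\rho,e^{-\epsilon c})\right]-\epsilon\frac{dW}{da}.
\end{equation*}
It remains to integrate over $a$ and to check the boundary terms. At $a\to0$ we have $z/s\to S+1$,
so $W\to0$ by the end conditions. At $a\to\infty$ we have $W\ge2p\rho$, while the Cauchy-Schwarz
inequality gives
\begin{equation*}
  \rho^2\le\Big(\int_a^\infty|v|\,\rho\,\frac{da'}{a'}\Big)^2\le\frac{(1-s)K}{a}.
\end{equation*}
Hence $\liminf W\ge0$. This proves Eq.~(\ref{main2}). Applying it to the QD gives Eq.~(\ref{main}).

Certificates can be generated from trial functions. Let $\rho_0$ be a smooth regular profile, with
corresponding $v_0$ and $z_0$, and define
\begin{equation}
  \Pi=\frac{a}{\rho_0}\int_a^\infty(v_0^2-S^2)\,\rho_0\,\frac{da'}{a'^2}.
\label{Pi}
\end{equation}
We denote $r\,d/dr=2a\,d/da=2z_0\,d/ds$ by a dot. Then
\begin{equation}
  \dot\Pi=2(1-v_0)\Pi-2(v_0^2-S^2),\qquad z_0'=1+v_0 .
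\label{Pidot}
\end{equation}
As functions of the enclosed norm of $\rho_0$, we choose
\begin{equation}
  (\alpha,p,\beta)=
  \begin{cases}
   (0,\ v_0,\ \Pi z_0), & \Pi\ge0,\\
   (-\Pi/z_0,\ v_0+\Pi,\ 0), & \Pi<0 .
  \end{cases}
\label{cert}
\end{equation}
In the first case, Eq.~(\ref{Pidot}) gives $S^2-p^2-\beta'=-2\Pi$. In the second case, it gives
$\alpha'+\alpha^2=(p^2-S^2)/z_0^2$ and $(2p+1)\Pi-\dot\Pi=2(p^2-S^2)-\Pi$. Therefore
\begin{equation*}
  R=-\frac{\dot v_0+\Pi}{z_0}+(z-z_0)^2\times
  \begin{cases}
   \Pi/(z_0z^2), & \Pi\ge0,\\
   (S^2-p^2)/(z_0^2z), & \Pi<0 .
  \end{cases}
\end{equation*}
Suppose that the end conditions hold, and that
\begin{equation}
  |v_0+\Pi|\le S\quad\text{wherever}\quad\Pi<0 .
\label{crit}
\end{equation}
Then Eq.~(\ref{cert}) is a certificate with
\begin{equation}
  c=-(\dot v_0+\Pi)/z_0 .
\label{c}
\end{equation}
For $\rho=\rho_0$ the square in Eq.~(\ref{ident}) vanishes, $R=c$, and $W=\rho_0(2v_0+\Pi)$. In all
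cases considered below this $W$ vanishes at both ends, so that
\begin{equation}
  K[\rho_0]=\int_0^1c\,\rho_0\,ds .
\label{touch}
\end{equation}
One trial function thus yields both bounds, $e^{-D-\epsilon T}\le B_S\le Z$. By Eq.~(\ref{touch}),
the logarithm of their ratio is the relative entropy of the distributions $\rho_0/I$ and
$e^{-\epsilon c}/Z$ on $(0,1)$.

\subsection{Exactness for $S=0$ and $S=1$}
\label{sec:exact}

We now show that nothing is lost in Eq.~(\ref{main}).

\emph{For $S=0$ and $S=1$, and for every $N>0$,}
\begin{equation}
  \max_\rho B[\rho]=\min_{\alpha,\,p,\,\beta}\ \int_0^1e^{-\epsilon c(s)}\,ds .
\label{nogap}
\end{equation}
\emph{The QD profile $\rho_*$ is unique, and every regular profile satisfies}
\begin{equation}
  \int_0^1\big(\sqrt{\rho}-\sqrt{\rho_*}\big)^2ds\le B_S-B[\rho] .
\label{prof}
\end{equation}

Together with Eq.~(\ref{main}), the last inequality bounds the error in the shape of a trial
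function by the computable difference $Z-B[\rho]$.

For the proof, we take a QD as $\rho_0$, and omit the index 0. We write
\begin{equation*}
  g=\frac{a}{\epsilon}\,[\nu+\rho(\log\rho-1)],\qquad b=-\frac{z}{\epsilon}\log\rho ,
\end{equation*}
so that $\dot g=2g-2vb$ and $\dot b=2(1+v)b-2vz/\epsilon$. The stationary form of Eq.~(\ref{gpe}) is
\begin{equation}
  \dot v=S^2-v^2+g-b .
\label{stat}
\end{equation}
It follows that the Pohozaev-type function $v^2-S^2-g$ obeys the linear equation~(\ref{Pidot}). The
homogeneous solution $a/\rho$ of that equation grows exponentially, so this function equals $\Pi$.
Thus
\begin{equation}
  \Pi=v^2-S^2-g,\quad \dot v=-\Pi-b,\quad (\rho\Pi)^{\displaystyle\cdot}=-2\rho g .
\label{sys}
\end{equation}
The end conditions hold. Indeed, $\Pi=O(a)$ and $v\to S$ at small $r$, while $\Pi>0$ and
$v=O(|\log(1-s)|)$ at large $r$.

Suppose that condition~(\ref{crit}) holds. Equations~(\ref{c}) and~(\ref{sys}) give
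$e^{-\epsilon c}=\rho_*$, and Eq.~(\ref{touch}) gives $B[\rho_*]=\int_0^1\rho_*\,ds=Z$. This is
Eq.~(\ref{nogap}), and Eq.~(\ref{prof}) follows from Eq.~(\ref{main2}). By Eq.~(\ref{prof}), any other
QD has the same $\rho(s)$. It then has the same $a(s)=\int_0^sds/\rho$, and coincides with $\rho_*$.

For $S=0$, Eq.~(\ref{Pi}) shows that $\Pi>0$, and the proof is complete. For $S=1$, we must show
that $p=v+\Pi$ lies in $[-1,1]$ wherever $\Pi<0$. We do this in five steps.

(i) \emph{The profile has a single peak.} Let $\hat L$ be the linearization of
$-\nabla^2u+u/r^2+2(u^2\log u^2-\mu)u$ for real radial perturbations. Since $u$ is a minimizer,
$\int\varphi\hat L\varphi\,r\,dr\ge0$ for all $\varphi$ orthogonal to $u$. Differentiating the
stationary equation, we get
\begin{equation*}
  \hat Lu_r=2u/r^3-u_r/r^2 .
\end{equation*}
Let $\varphi=u_r$ on a maximal interval where $u_r<0$, and $\varphi=0$ elsewhere. Then
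$\int\varphi\hat L\varphi\,r\,dr<0$. If there were two such intervals, a combination of the two
functions would be orthogonal to $u$ and still give a negative value. Hence there is only one such
interval, $(r_p,\infty)$.

(ii) \emph{The set $\Pi<0$ is an interval $(0,r_0)$.} The function $\nu+\rho(\log\rho-1)$ is
negative exactly on an interval $(\rho_1,\rho_2)$, with $0<\rho_1<1<\rho_2$. At the peak, $v=0$ and
$\dot v\le0$, so $g<b$ by Eq.~(\ref{stat}). This excludes $\rho\ge\rho_2$. The function $\rho\Pi$
vanishes at $r=0$ and at infinity, so $g$ must change sign by Eq.~(\ref{sys}). Thus $g$ has the signs
$+,-,+$ as $r$ increases, and $r_p$ lies in the middle interval. Accordingly $\rho\Pi$ falls from
zero, rises, and then falls to zero. It has a single zero $r_0$, which also lies in the interval
where $g<0$.

(iii) \emph{An excluded region.} Differentiation of Eq.~(\ref{stat}) gives
\begin{gather}
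  (\rho\dot v/a)^{\displaystyle\cdot}=2\rho X/a,
\label{X}\\
  X=v^2-1+\frac{vz}{\epsilon}(1+2\log\rho)=v^2-1+v\Big(\frac z\epsilon-2b\Big).
\nonumber
\end{gather}
There is no point at which
\begin{equation}
  v>0,\quad \dot v\ge0,\quad X\ge0,\quad \rho\ge e^{-1/2}.
\label{excl}
\end{equation}
Indeed, in this region $\rho$ and $z$ increase and $v$ does not decrease, so $\dot X>0$. By
Eq.~(\ref{X}), $\dot v$ becomes positive and stays so. The solution would never leave the region,
and could not decay.

(iv) \emph{The bound $p\le1$ on $(0,r_0)$.} Equations~(\ref{Pidot}) and~(\ref{sys}) give
\begin{equation*}
  \dot p=\Pi-b+2(1-vp).
\end{equation*}
Suppose that $p>1$ at a point of $(0,r_0)$. Then $v>1$. If $b\le0$, we have $\rho\ge1$,
$\dot v=-\Pi-b>0$ and $X>0$, contrary to step~(iii). Hence $b>0$, and $\dot p<0$. So $p$ decreases
wherever it exceeds 1. Since $p\to1$ at $r\to0$, it never exceeds 1.

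(v) \emph{The bound $p\ge-1$ on $(0,r_0)$.} For $S=1$, Eq.~(\ref{Pidot}) reads
$\dot\Pi=2(1-v)(p+1)$. The function $Y=\rho(p+1)/a$ therefore satisfies
\begin{equation*}
  \dot Y=\rho\dot v/a,\qquad \ddot Y=2\rho X/a .
\end{equation*}
It has a positive limit at $r\to0$. It is also positive at $r_0$, where $p^2=v^2=1+g<1$. If $p<-1$
somewhere, then $Y$ has a negative minimum inside $(0,r_0)$. At that point
\begin{equation}
  \dot v=0,\qquad X\ge0,\qquad b=-\Pi>1+v .
\label{min}
\end{equation}
Clearly $v\ne0$, because $v=0$ gives $X=-1$.

Let $v>0$. By step~(iii), $\rho<e^{-1/2}$, and then $X\ge0$ requires $v>1$. Equation~(\ref{stat})
with $\dot v=0$ gives $\nu+\rho(2\log\rho-1)>0$. For $e^{-1}\le\rho\le e^{-1/2}$ we have
$\rho(2\log\rho-1)\le-3/e<-\nu$. Hence $\rho<e^{-1}$, which means $b>z/\epsilon$. Then
\begin{equation*}
  X<v^2-1-vb<v^2-1-v(1+v)<0,
\end{equation*}
in contradiction with Eq.~(\ref{min}).

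Let $v<0$, so that the point lies in $(r_p,r_0)$. On this interval $\Pi<0$ and $g<0$, hence
$v^2=1+\Pi+g<1$. At the peak, $b=-\Pi-\dot v>0$. Since $v<0$ beyond the peak,
\begin{equation*}
  [\,b+(1+v)^2\,]^{\displaystyle\cdot}\ge2(1+v)(b+\dot v)=-2(1+v)\Pi>0 ,
\end{equation*}
and so $b+(1+v)^2>1$. At the minimum of $Y$ we also have $b=-\Pi=1-v^2+g<1-v^2$. The two inequalities
give $1+2v>0$. Then
\begin{equation*}
  X<v^2-1-2vb<-(1-v^2)(1+2v)<0 ,
\end{equation*}
which is again a contradiction. This completes the proof for $S=1$.

The identity $\mu N=E_{\rm int}$ holds for any localized solution with $\mu<0$, so minimality was
needed only in step~(i). Consequently, every such positive solution with $S=0$, and every one with
$S=1$ and a single peak, is the QD of its norm.

These states form one branch on which $\mu(N)$ is continuous and strictly decreasing, as the VA
suggested~\cite{Otaj20}. Continuity follows from uniqueness and the compactness of minimizing
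sequences. To see monotonicity, dilate the QD to a norm $N'\ne N$. Its energy becomes
$E_{\min}(N)+\mu(N'-N)$. If the dilated profile were stationary, it would have the same
$\mu=E_{\rm int}/N$, and comparison of the two equations would give $u^2\log u^2\equiv\mu$. Hence
$E_{\min}(N')<E_{\min}(N)+\mu(N)(N'-N)$. Adding this to the same inequality with $N$ and $N'$
exchanged proves the claim.

For $S\ge2$, condition~(\ref{crit}) remains a sufficient test of exactness and uniqueness. We do not
expect it to hold for broad vortices, because heuristically $v\approx0$ and $\Pi\approx-S^2$ on the
inner part of the plateau. The bound~(\ref{main}) is valid in any case.

\subsection{Explicit bounds}
\label{sec:expl}

The super-Gaussian function with $m=S+1$ generates an elementary certificate. Let $x=a^{S+1}$ and
$\rho_0=(S+1)a^Se^{-x}$. Then
\begin{gather*}
  1-s=e^{-x},\qquad v_0=S-(S+1)x,\\
  z_0=(S+1)xe^{-x},\qquad \Pi=(S+1)x ,
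\end{gather*}
as one checks with Eq.~(\ref{Pidot}). Since $\Pi>0$, Eq.~(\ref{c}) applies and gives
$c=(2S+1)/(1-s)$. Therefore, \emph{for all $S\ge0$ and $N>0$,}
\begin{equation}
  B_{\rm SG}\le B_S\le\mathrm{E}_2\!\left[\frac{(2S+1)\pi}{N}\right],
\label{E2}
\end{equation}
where $\mathrm{E}_2(x)=\int_0^1e^{-x/y}\,dy$ is the exponential integral.

It follows that the relative error in the energy of the super-Gaussian VA is at most
$1-e^{-\Delta}$, where, for any $m$,
\begin{equation}
  \Delta=D_m+\epsilon T_m+\log\mathrm{E}_2[(2S+1)\epsilon] .
\label{Delta}
\end{equation}
The logarithm of a Laplace transform is convex, so $\Delta$ is convex in $\epsilon$. On any interval
it is therefore largest at an end point. The values in Table~\ref{tab:sg} show that the error is
below 5.9\% for $S=0$ and all $N\ge8$. For $S=1$, 2 and 3 it is below 6.7\%, 8.0\% and 8.5\%,
respectively, in the whole of the stability ranges found in Ref.~\cite{Li18}.

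\begin{table}[htbp]
\caption{Values of Eqs.~(\ref{SG}), and of $\Delta$ at the left and right ends of intervals of
$\epsilon=\pi/N$.}
\label{tab:sg}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$S$ & $m$ & $D_m$ & $T_m$ & $\epsilon$ & $\Delta_{\rm left}$ & $\Delta_{\rm right}$\\
\hline
0 & 4 & 0.0483 & 4.757  & $[0,0.025]$      & 0.0483 & 0.0584\\
0 & 2 & 0.0966 & 2.828  & $[0.025,0.117]$  & 0.0585 & 0.0605\\
0 & 1 & 0.1931 & 2      & $[0.117,0.4]$    & 0.0601 & 0.0499\\
1 & 4 & 0.0692 & 11.024 & $[0,0.005]$      & 0.0692 & 0.0523\\
1 & 2 & 0.0822 & 8.485  & $[0.005,\pi/60]$ & 0.0526 & 0.0657\\
2 & 3 & 0.0833 & 15.874 & $[0,\pi/200]$    & 0.0833 & 0.0634\\
3 & 4 & 0.0882 & 23.545 & $[0,\pi/510]$    & 0.0882 & 0.0651\\
\end{tabular}
\end{ruledtabular}
\end{table}

Smaller fundamental QDs are covered by the sharp inequality~\cite{Wein83}
\begin{equation*}
  \int|\Psi|^4d^2r\le\frac{2N}{N_T}\int|\nabla\Psi|^2d^2r ,
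\end{equation*}
where $N_T\approx11.70$ is the Townes norm. It says that $T\ge N_T/(2\pi)>1.862$. Hence
$F_0(\epsilon)\ge F_0(1/3)+1.862(\epsilon-1/3)$ for $\epsilon\ge1/3$. Using Eq.~(\ref{E2}) at
$\epsilon=1/3$ and Eq.~(\ref{SG}) with $m=\log2$, we obtain, for $N\le3\pi$,
\begin{equation}
  0.199+1.862\,\epsilon\le F_0\le0.279+1.885\,\epsilon .
\label{small}
\end{equation}

Better bounds for flat-top QDs come from the Fermi function of $r^2$, with a parameter $k>0$,
\begin{equation}
  \rho_0=\Big[1+\frac{e^{ka}}{e^k-1}\Big]^{-1}=1-e^{-\tau},\qquad \tau=k(1-s).
\label{fermi}
\end{equation}
For $S=0$ it has $v_0=-kae^{-\tau}$ and $\Pi=ka(1+e^{-\tau})/2>0$. Equation~(\ref{c}) gives
$c=k(\Phi-1/2)$, where
\begin{equation*}
  \Phi(\tau)=\frac{1}{e^\tau-1}+2e^{-\tau}\log\frac{e^k-1}{e^\tau-1}\ \ge0 .
\end{equation*}
The centrifugal term in $K$ is positive, so $B_S\le B_0$. Therefore
\begin{equation}
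  B_S\le Z_k\equiv\frac{e^{\epsilon k/2}}{k}\int_0^ke^{-\epsilon k\Phi(\tau)}\,d\tau .
\label{Zk}
\end{equation}

For the opposite bound, we add a vortex core to the profile~(\ref{fermi}). With $y=1-e^{-k}$, we
take $\rho=y\,(a/a_1)^S$ for $a<a_1$, and $\rho=\rho_0(a-a_1)$ for $a>a_1$. Direct integration gives
\begin{align}
  n&\equiv\int_0^\infty\rho\,da=1+\frac{ya_1}{S+1},\qquad I=1-\frac yk+\frac{y^2a_1}{2S+1},
\nonumber\\
  L&=I\log y-\frac{\mathrm{Li}_2(y)-y}{k}-\frac{Sy^2a_1}{(2S+1)^2},
\nonumber\\
  K&\le\bar K\equiv\frac{k(1+a_1)+y}{2}+2S+S^2\log\Big(1+\frac1{a_1}\Big),
\nonumber
\end{align}
where $\mathrm{Li}_2$ is the dilogarithm. In the centrifugal term we used $a(s)\ge s$ for the
profile~(\ref{fermi}). The normalized profile is $\rho(na)$, so Eq.~(\ref{F}) yields
\begin{equation}
  B_S\ge B_{\rm F}\equiv\frac In\exp\Big(-\frac{L+\epsilon n\bar K}{I}\Big).
\label{BF}
\end{equation}
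For $S=0$ one sets $a_1=0$ and omits the last term of $\bar K$.

Examples are given in Table~\ref{tab:fermi}. For $S=0$, the relative width of the interval
$[B_{\rm F},Z_k]$ is about 0.9\% at $N=30$, 0.13\% at $N=100$, and 0.02\% at $N=1000$. In each case
the super-Gaussian value lies outside the interval.

\begin{table}[htbp]
\caption{The super-Gaussian estimate and the bounds $B_{\rm F}\le B_S\le Z_k$. All entries were
evaluated by hand, $Z_k$ with Simpson's rule. They are illustrations, and no proof depends on them.}
\label{tab:fermi}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$S$ & $N$ & $k$ & $a_1$ & $B_{\rm SG}$ & $B_{\rm F}$ & $Z_k$\\
\hline
0 & 30   & 1.5 & 0    & 0.685  & 0.687  & 0.693\\
0 & 100  & 4   & 0    & 0.8345 & 0.8372 & 0.8383\\
0 & 1000 & 15  & 0    & 0.9498 & 0.9514 & 0.9516\\
1 & 1000 & 15  & 0.06 & 0.902  & 0.932  & 0.952\\
\end{tabular}
\end{ruledtabular}
\end{table}

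Finally, we let $N\to\infty$ at fixed $S$. In Eq.~(\ref{BF}) we take $a_1=\epsilon$ and
$k\propto\epsilon^{-1/2}$, and find
\begin{equation*}
  F_S\le\frac{2-\pi^2/6}{k}+\frac{\epsilon k}{2}+O\big(\epsilon\,|\log\epsilon|\big).
\end{equation*}
The best $k$ gives the leading term $[(4-\pi^2/3)\epsilon]^{1/2}\approx0.8427\sqrt\epsilon$. In
Eq.~(\ref{Zk}) we take $k=\epsilon^{-1/2}$. Then $\epsilon k\Phi\to2e^{-\tau}$ for each $\tau>0$, and
Fatou's lemma gives
\begin{equation*}
  \liminf_{\epsilon\to0}\frac{F_S}{\sqrt\epsilon}\ge
  \int_0^\infty\big(1-e^{-2e^{-\tau}}\big)\,d\tau-\frac12\approx0.8193 .
\end{equation*}
Thus, \emph{for every fixed $S$ and all sufficiently large $N$,}
\begin{equation}
  0.819\sqrt{\pi/N}\le-\log B_S\le0.843\sqrt{\pi/N}.
\label{large}
\end{equation}
Together with Eqs.~(\ref{nu}) and~(\ref{E2}), this shows that $\mu$ goes from $0$ to $\mu_{\rm TF}$
as $N$ goes from $0$ to $\infty$.

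The super-Gaussian VA falls outside the window~(\ref{large}). For $S=0$, Eq.~(\ref{SG}) reduces to
$D_m=M(\log2-1/2)$ and $T_m=2^M/M$. Hence
\begin{equation*}
  -\log B_{\rm SG}\ge2[(\log2-1/2)\epsilon]^{1/2}\approx0.879\sqrt\epsilon ,
\end{equation*}
and the surface energy of a large QD is overestimated by more than 4\%.

For $S\ge1$ the defect is more serious, because the factor $r^S$ prevents the profile from becoming
flat. The function $D_m$ is positive and continuous. By Stirling's formula it diverges at $m\to0$,
and at $m\to\infty$ it tends to
\begin{equation*}
  \log\frac{2S+1}{S+1}-\frac{S}{2S+1}>0 .
\end{equation*}
Therefore $D_{\min}=\inf_mD_m>0$, and $B_{\rm SG}\to e^{-D_{\min}}<1$, whereas $B_S\to1$. For $S=1$,
evaluation of Eq.~(\ref{SG}) gives $D_{\min}\approx0.0665$ near $m=8$. The limiting error is then
about 6.4\%, so the bound of 6.7\% obtained above is nearly sharp.

\section{Conclusions}
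\label{sec:conc}

The VA for 2D quantum droplets has been supplemented by a complementary principle, which bounds the
energy from below for any norm and vorticity. For $S=0$ and $S=1$ the two principles meet, and the
distance between the bounds controls the error in the energy and in the profile of a trial function.
It has also been proved that the energy-minimizing vortex with $S=1$ is unique for every $N$.

The closed-form bound~(\ref{E2}) gives guaranteed errors of the super-Gaussian VA on infinite ranges
of $N$. For vortices, that error remains finite at $N\to\infty$. The bounds~(\ref{Zk})
and~(\ref{BF}) determine the energy with a relative uncertainty of order $N^{-1/2}$ for each fixed
$S$.

These results concern stationary states in the class $u(r)e^{iS\theta}$. They do not address the
azimuthal stability of vortices or the frequencies of internal modes. An exact complementary
principle for $S\ge2$ remains to be found.

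\end{document}
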